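\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Ed}{Ed}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{A converse to the Diamond Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Tamaroff showed that each model of finite type of an associative algebra with monomial relations produces a convergence test for rewriting systems. We prove the converse: a set of syzygies gives a test that stays valid when new generators and rules are adjoined if and only if it comes from a model. This holds for algebras over any connected operad, over any field, and with no finiteness assumptions. An example shows that the stability requirement cannot be dropped. For non-symmetric and shuffle operads, we find the smallest such test, and describe the minimal model of a monomial operad in all degrees. The components of that model are minimal free resolutions of squarefree monomial ideals, and every such ideal occurs.
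\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Bergman's Diamond Lemma \cite{Bergman} reduces uniqueness of normal forms to a list of checks, one for each ambiguity. Much work has gone into shortening that list; the best known outcomes are the Chain Criterion for commutative algebras \cite{Buchberger,GM} and the Triangle Lemma for associative ones \cite[Sec.~2.4.3]{BD}. Dotsenko and Tamaroff \cite[Th.~5.2]{DT} found a common source for such results. Take a word-homogeneous model of finite type of the monomial algebra defined by the left-hand sides of the rules, and suppose that it extends the Shafarevich complex. Then its generators of homological degree two index a sufficient list of checks.

That theorem does not say whether a list that comes from no model might also suffice. It is proved for associative algebras, and its extension is outlined only for structures described by operads in sets. Moreover, in order to use it efficiently for operads, one needs the minimal model of a monomial operad. Describing that model, even in degree two, is posed as an open problem in \cite[Sec.~7]{DT}. We address all three points.

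\subsection*{From criteria back to models}
The classical tests are local: whether an ambiguity is examined depends only on the rules that apply to its monomial. They therefore survive when one adjoins new generators, together with new rules that involve them. Let us call a set $C$ of syzygies of the left-hand sides $W$ a \emph{criterion} if, after any such enlargement, convergence follows from checking $C$ and the syzygies that involve a new generator. Precise definitions are given below.

\begin{mainthm}
Consider algebras over a connected operad, over an arbitrary field. Let $W$ be any set of homogeneous elements of positive length in a free algebra, and let $C$ be a set of homogeneous syzygies of $W$. The following are equivalent:
\begin{enumerate}
\item $C$ is a criterion;
\item $C$ consists of the differentials of the degree two generators of a model;
\item for every monomial $u$, the elements of $C$ of grade $u$ span the space $\Ess_u$ of essential syzygies.
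\end{enumerate}
In the monomial case, $\Ess_u$ is the reduced zeroth homology of an explicit graph on the occurrences of $W$ in $u$.
\end{mainthm}

The implication $(2)\Rightarrow(1)$ extends the theorem of \cite{DT}. The principal new assertion is $(1)\Rightarrow(2)$. It shows that no correct local test, however obtained, makes fewer than $\dim\Ess_u$ checks at $u$. Some form of stability is needed here. We exhibit sets $W$ of words for which $m+n-1$ checks decide the Gr\"obner basis property over any alphabet, while every model demands at least $mn$.

For operads, condition (3) gives the optimal Triangle Lemma. We then go beyond degree two. The generators of the minimal model of a monomial operad are the homology groups of certain simplicial complexes, and its differential is given by a finite formula that involves no choices in characteristic zero. Every finite simplicial complex appears, already for one binary operation. Hence, from degree three on, there is no analogue of Anick chains \cite{Anick,Tamaroff} that is independent of the field.

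\subsection*{Plan of the paper}
Sections \ref{sec:rew} and \ref{sec:models} set up rewriting systems and models over an operad. We prove the direct statement in Section \ref{sec:pert} (Theorem \ref{th:direct}). In Section \ref{sec:converse}, we show that any submodule of syzygy classes is the set of classes resolved by some rewriting system (Theorem \ref{th:real}), and deduce the Main Theorem (Theorem \ref{th:main}). Monomial operads are treated in Section \ref{sec:examples}. The last section discusses the limits of the converse.

\subsection*{Precursors}
That it is enough to check generators of the first homology of the Shafarevich complex is an idea of Golod \cite{Golod,Golod2}; see also \cite{Li}. Section \ref{sec:pert} combines his argument with the perturbation arguments of \cite{DK,DT}, and only its generality is new. Caboara, Kreuzer and Robbiano \cite{CKR} compute minimal sets of critical pairs, in the sense of minimal generators of the syzygy module. Perry \cite{Perry} showed that such a set need not be a smallest sufficient one: for some commutative leading terms, fewer pairs suffice. He also noticed that one additional relation can destroy this saving. Our construction turns that accident into a general phenomenon, using the crossed modules familiar from identities among relations \cite{BH}.

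For operads, redundant overlaps were studied in \cite{BD,MR}. The inclusion--exclusion model, and the resulting complexes that compute Quillen homology, are due to Dotsenko and Khoroshkin \cite{DK}. Iyudu and Vlassopoulos \cite{IV} related this homology to monomial quotients of Grassmann algebras, and showed that it need not be one-dimensional or pure. From commutative algebra we borrow the homogenisation of complexes \cite{BPS} and the use of Moore--Penrose inverses to make minimal resolutions canonical \cite{EMO,Tchernev}.

\section{Conventions}

The ground field $\kk$ is arbitrary. Operads may be coloured; colours are suppressed in the notation, and only elements of the same colour are added or compared. Sets of generators and of relations may be infinite. We use the word \emph{degree} for the homological degree, which produces Koszul signs, and the word \emph{grade} for all other gradings. If a space $H$ is graded by a partially ordered set, we write $H_\Lambda=\bigoplus_{u\in\Lambda}H_u$ and $H_{<u}=\bigoplus_{v<u}H_v$. A \emph{lower set} is a subset closed under passing to smaller elements.

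\section{Rewriting over an operad}\label{sec:rew}

We need a setting that contains rewriting of monomials and also makes sense for structures, such as Lie algebras, whose free algebras are not linear spans of free algebras in sets.

\begin{definition}[Graded structure]
A \emph{graded structure} is a $\kk$-linear operad $\cP$ together with an operad in sets $\sQ$ and a decomposition $\cP=\bigoplus_{q\in\sQ}\cP_q$ compatible with identities, compositions and permutations. It is \emph{multiplicative} if $\cP=\kk\sQ$. It is \emph{connected} if $\cP_q=\kk\cdot\mathrm{id}$ for each identity $q$, and $\sQ$ carries a weight with values in $\mathbb{Z}_{\ge0}$ that is invariant under permutations, additive under compositions, and positive on all unary operations other than identities.
\end{definition}

Associative, commutative and path algebras, shuffle algebras, non-symmetric operads and shuffle operads are connected multiplicative structures, with zero weight. Any one-coloured operad is graded by the operad $\sQ$ that has one operation of each arity, and is then connected provided that $\cP(1)=\kk$. This covers Lie, pre-Lie, Poisson and Jordan algebras.

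Fix a set of letters $X$. The free algebra $F=\cP(X)$ is graded by the free $\sQ$-algebra $M=\sQ(X)$, whose elements we call \emph{monomials}. In the last group of examples, they are just multidegrees. A \emph{monomial context} is an element $\kappa\in\sQ(X\sqcup\{\square\})$ in which $\square$ appears exactly once. We write $\kappa[v]$ for the result of substituting $v$ for $\square$, and say that $v$ \emph{divides} $\kappa[v]$. A \emph{context} is an element of $\cP(X\sqcup\{\square\})$ whose grade is a monomial context; it is \emph{trivial} if that grade is $\square$. Contexts with two holes are defined in the same way. By a \emph{submodule} we mean a subspace stable under all contexts.

In the connected case, the \emph{length} $\ell(u)$ of a monomial is the weight of its operation plus its number of letters. Trivial contexts are then scalars, and non-trivial ones increase length.

\begin{definition}[Rewriting system]
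A \emph{rewriting system} $\Sigma$ on $(X,W)$ consists of a set $W$ of non-zero homogeneous elements of $F$, a map $f\colon W\to F$, and a well-founded partial order $<$ on $M$. We require that $u<v$ imply $\kappa[u]<\kappa[v]$ for all monomial contexts $\kappa$, and that $f(w)\in F_{<u}$ whenever $w\in W$ has grade $u$. We put $R=\{w-f(w)\colon w\in W\}$.
\end{definition}

Thus termination is part of the definition.

\begin{definition}[Convergence]
Let $N$ be a graded complement to the ideal $(W)$ in $F$. The system $\Sigma$ is \emph{convergent} if $N\cap(R)=0$.
\end{definition}

We shall see that $F=N+(R)$ always holds, and that convergence does not depend on $N$.

We speak of the \emph{monomial case} when the structure is multiplicative and $W\subset M$. Then $N$ can be taken to be the span of the \emph{irreducible} monomials, those with no divisor in $W$, and convergence is the usual uniqueness of normal forms. A \emph{reduction} is a finite sequence of replacements of a monomial $\kappa[w]$ by $\kappa[f(w)]$.

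\section{Shafarevich complexes and models}\label{sec:models}

The objects in this section depend only on the left-hand sides $W$.

\begin{definition}[Shafarevich complex]
The \emph{Shafarevich complex} $\Sh(W)$ is the free $\cP$-algebra on $X$, placed in degree zero, and on symbols $e_w$, $w\in W$, of degree one. The symbol $e_w$ has the grade of $w$, and $de_w=w$. We denote by $L$ the component of degree one, by $Z\subset L$ the cycles, which we call \emph{syzygies}, and by $B\subset Z$ the boundaries.
\end{definition}

The space $L$ is spanned by the elements $\kappa[e_w]$, and $dL=(W)$. The space $B$ is spanned by the elements
\begin{equation}\label{eq:peiffer}
\lambda[da,b]-\lambda[a,db],
\end{equation}
where $a,b\in L$ and $\lambda$ is a context with two holes.

\begin{definition}[Model]
A \emph{model} for $W$ is a differential graded algebra $(\cP(V),d)$ with no homology in positive degrees, where $V=\bigoplus_{n\ge0}V_n$ is graded by $M$, the differential preserves grades, and the subalgebra generated by $V_0\oplus V_1$ is $\Sh(W)$. A set $C$ of homogeneous syzygies \emph{comes from a model} if it is the image under $d$ of a homogeneous basis of $V_2$ for some model.
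\end{definition}

For associative algebras, these are the word-homogeneous acyclic extensions of \cite{DT}, without the finite type condition.

\begin{definition}[Essential syzygies]
Suppose that the structure is connected, and let $Z^+$ be the span of all $\kappa[c]$ with $c\in Z$ and $\kappa$ non-trivial. We put $\Ess_u=Z_u/(B_u+Z^+_u)$.
\end{definition}

\begin{proposition}\label{prop:gen}
A set $C$ of homogeneous syzygies comes from a model if and only if it generates the module $Z/B$. In the connected case, this happens if and only if $C_u=C\cap Z_u$ spans $\Ess_u$ for every $u$.
\end{proposition}

\begin{proof}
The degree two part of $\cP(V)$ is the sum of that of $\Sh(W)$ and of the submodule generated by $V_2$. So the first homology of $\cP(V)$ is the quotient of $Z/B$ by the submodule generated by $dV_2$. This proves necessity. Conversely, if $C$ generates $Z/B$, let $V_2$ have one basis element for each member of $C$. Then, for $n=2,3,\ldots$, adjoin homogeneous generators of degree $n+1$ that kill the homology in degree $n$. This does not change the components of degree at most $n$, so the result is a model. The second assertion follows by induction on length.
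\end{proof}

In the monomial case, an \emph{occurrence} in a monomial $u$ is a pair $(\kappa,w)$ consisting of a monomial context and an element of $W$ with $\kappa[w]=u$.

\begin{definition}[Graph of occurrences]
The vertices of the graph $\Gamma_u$ are the occurrences in $u$. Two of them, $(\kappa,w)$ and $(\kappa',w')$, are adjacent in either of the following situations:
\begin{itemize}
\item they are \emph{disjoint}: $\kappa=\lambda[\square,w']$ and $\kappa'=\lambda[w,\square]$ for a monomial context $\lambda$ with two holes;
\item they \emph{lie in a proper divisor}: $\kappa=\nu[\kappa_0]$ and $\kappa'=\nu[\kappa'_0]$ for monomial contexts with $\nu\ne\square$ and $\kappa_0[w]=\kappa_0'[w']$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:graph}
In the connected monomial case, $\Ess_u\cong\widetilde H_0(\Gamma_u;\kk)$.
\end{proposition}

\begin{proof}
The occurrences form a basis of $L_u$, and $d$ sends each of them to $u$. So $Z_u$ is the space of reduced $0$-chains of $\Gamma_u$. The boundaries of the edges of the first kind span $B_u$, by \eqref{eq:peiffer}, and those of the edges of the second kind span $Z_u^+$.
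\end{proof}

\section{Convergence and perturbation of models}\label{sec:pert}

We now bring in the right-hand sides. Connectedness is not needed in this section. Given a rewriting system $\Sigma$, let $\delta$ be the derivation of $\Sh(W)$ with $\delta X=0$ and $\delta e_w=f(w)$, and put $D=d-\delta$. Then $\delta$ strictly lowers grades, $D^2=0$, and $DL=(R)$.

\begin{definition}[Resolvable syzygy]
The \emph{obstruction} of $c\in Z_u$ is the element $S_c=\delta c=-Dc\in F_{<u}$. We call $c$ \emph{resolvable} if $S_c\in D(L_{<u})$.
\end{definition}

Extend $<$ to a well-ordering $\prec$ of $M$, which need not be compatible with contexts. The \emph{top component} of a non-zero element is its non-zero homogeneous component of $\prec$-largest grade.

\begin{lemma}\label{lem:basic}
Let $\Lambda\subset M$ be a lower set.
\begin{enumerate}
\item The homogeneous resolvable syzygies are the homogeneous elements of a graded submodule of $Z$ that contains $B$.
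\item We have $F_\Lambda=N_\Lambda+D(L_\Lambda)$.
\item If all syzygies with grades in $\Lambda$ are resolvable, then the top component of any non-zero element of $D(L_\Lambda)$ lies in $(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Resolvability is a linear condition in each grade. Contexts commute with $D$ and preserve the order. If $b\in\Sh(W)$ has degree two and grade $u$, then $D(db)=D(\delta b)$ with $\delta b\in L_{<u}$, so $db$ is resolvable.

(2) An element of $F_u$ can be written as $n+da=n+Da+\delta a$ with $n\in N_u$ and $a\in L_u$. Since $\delta a\in F_{<u}$, induction applies.

(3) Write the element as $Da$ with $a\in L_\Lambda$, so that the top component $a_u$ has the $\prec$-smallest possible grade. If $da_u=0$, then $Da_u\in D(L_{<u})$, and $a_u$ can be replaced by terms of lower grades, a contradiction. So $da_u\neq0$, and this is the top component of $Da$.
\end{proof}

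\begin{theorem}\label{th:direct}
Let $\Sigma$ be a rewriting system for any graded structure, and let $(\cP(V),d)$ be any model for $W$. The following are equivalent:
\begin{enumerate}
\item $\Sigma$ is convergent;
\item all homogeneous syzygies are resolvable;
\item $dv$ is resolvable for all $v$ in a homogeneous basis of $V_2$;
\item $D$ extends to a derivation of $\cP(V)$ such that $D-d$ strictly lowers grades and $D^2=0$.
\end{enumerate}
Any extension as in (4) is a resolution of $F/(R)$. In the monomial case, one may replace ``resolvable'' in (2) and (3) by ``the obstruction reduces to zero''.
\end{theorem}

\begin{proof}
Assume (1), and let $c\in Z_u$. By Lemma \ref{lem:basic}(2), we have $S_c=n+Da$ with $n\in N$ and $a\in L_{<u}$. Then $n\in N\cap(R)=0$, which gives (2). Assume (2). By Lemma \ref{lem:basic}(3), a non-zero element of $N\cap(R)$ would have its top component in $N\cap(W)=0$, which gives (1). Conditions (2) and (3) are equivalent by Lemma \ref{lem:basic}(1) and Proposition \ref{prop:gen}.

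For $v\in V_2$ of grade $u$, setting $Dv=dv-b$ with $b\in L_{<u}$ gives $D^2v=0$ exactly when $D(dv)=Db$. Thus (3) says that $D$ can be extended to $V_2$, and in particular (4) implies (3).

Suppose that $D$ has been extended to the generators of degree at most $n$, where $n\ge2$. As $D^2$ is a derivation, it vanishes in degrees at most $n$. Every $D$-cycle $z$ of degree $n-1$ with grades in a lower set $\Lambda$ is then the boundary of an element with grades in $\Lambda$. Indeed, the top component of $z$ is a $d$-cycle, hence equals $db$ for some $b$ of the same grade, and $z-Db$ is a $D$-cycle that is zero or has a $\prec$-smaller top grade. For a basis element $v\in V_{n+1}$ of grade $u$, apply this to the cycle $D(dv)=(D-d)(dv)$, whose grades are below $u$. We get $D(dv)=Db$ with $b$ of grades below $u$, and put $Dv=dv-b$. This proves (4) by induction. The same observation shows that any extension has no homology in positive degrees.

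Finally, consider the monomial case. An element of $F_{<u}$ that reduces to zero lies in $D(L_{<u})$. Conversely, by induction on the $\prec$-largest reducible monomial, every element reduces to an element of $N$. If $\Sigma$ is convergent, then $S_c\in(R)$ must therefore reduce to zero.
\end{proof}

\section{The converse of the Diamond Lemma}\label{sec:converse}

From now on, the structure is connected, and the grades of the elements of $W$ have positive length.

\subsection{Enlargements and criteria}

\begin{definition}[Enlargement]
An \emph{enlargement} of $(X,W)$ is a pair $(X',W')$ with $X\subset X'$ and $W'\cap F=W$. We mark the associated objects by primes. A monomial of $M'$ is \emph{old} if it lies in $M$, and \emph{new} otherwise. The same words apply to homogeneous elements according to their grades.
\end{definition}

For old $u$, we have $L'_u=L_u$. So the old syzygies of $W'$ are just the syzygies of $W$.

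\begin{definition}[Criterion]
A set $C$ of homogeneous syzygies of $W$ is a \emph{criterion} if the following holds for every rewriting system on every enlargement of $(X,W)$: if all members of $C$ and all new syzygies are resolvable, then the system is convergent.
\end{definition}

\subsection{Prescribing the resolvable syzygies}
By Lemma \ref{lem:basic}, the resolvable syzygies form a graded submodule between $B$ and $Z$. We show that there is no other constraint. The idea is to introduce letters for a basis of $L/K$, and rules that record how $F$ and $L/K$ multiply.

\begin{theorem}\label{th:real}
Let $K$ be a graded submodule with $B\subset K\subset Z$. There is a rewriting system on an enlargement of $(X,W)$ for which all new syzygies are resolvable, while an old homogeneous syzygy is resolvable if and only if it lies in $K$. In the monomial case, the enlargement can be chosen monomial, and so that the obstructions of the resolvable syzygies reduce to zero.
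\end{theorem}

\begin{proof}
Choose a set $U\subset M$, closed under taking divisors, such that $K_u=Z_u$ for $u\notin U$; for instance, $U=M$ will do. Put $E=L/K$. The map $d$ descends to $E$, and \eqref{eq:peiffer} gives
\begin{equation}\label{eq:crossed}
\lambda[da,b]=\lambda[a,db]\qquad(a,b\in E).
\end{equation}
Let $\pr\colon E\to E_U$ be the projection. Its kernel is a submodule, because $U$ is closed under taking divisors.

\emph{The enlargement.} Let $Y$ be a homogeneous basis of $E_U$, and put $X'=X\sqcup Y$. Then $F'=F\oplus J$, where $J$ is the sum of the components of new grades. By connectedness, $J=\kk Y\oplus J^+$, where the ideal $J^+$ is the sum of the components of new grades of length at least two. Let $W^+$ be any set of non-zero homogeneous generators of this ideal, and put $W'=W\sqcup W^+$.

Let $\pi\colon F'\to F$ be the algebra map that fixes $X$ and sends $y\in Y$ to $dy$. Let $\bar\pi\colon M'\to M$ be the map of $\sQ$-algebras that fixes $X$ and sends $y$ to its grade in $E$. Define a linear map
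\[
\varepsilon\colon J\to E_U=\kk Y,\qquad \varepsilon(\kappa[y])=\pr\bigl(\pi(\kappa)[y]\bigr),
\]
where on the right the context $\pi(\kappa)$ acts on $E$. To see that it is well defined, note that $J$ is spanned by elements $\mu(z_1,\ldots,z_n)$ with $\mu\in\cP$, $z_i\in X'$, and at least one $z_j$ in $Y$. By \eqref{eq:crossed}, the formula does not depend on which such $z_j$ is singled out, so it is invariant under permutations. The map $\varepsilon$ is the identity on $\kk Y$ and sends $J_u$ to $E_{\bar\pi(u)}$. Singling out a letter of $g$, or a letter of $\kappa$, gives two further properties:
\begin{itemize}
\item[(a)] $\varepsilon(\kappa[g])=\pr(\pi(\kappa)[\varepsilon g])$ for all $g\in J$ and all contexts $\kappa$;
\item[(b)] $\varepsilon(\kappa[g])=0$ if $\kappa$ contains a letter of $Y$ and $g\in F'$ satisfies $\pi g=0$.
\end{itemize}

\emph{The rules.} Put $f(w)=\pr(e_w)\in\kk Y$ for $w\in W$, and $f(m)=\varepsilon(m)$ for $m\in W^+$. For $u\in M'$, let $\hgt(u)$ be $2\ell(u)$ minus the number of letters of $u$ that lie in $Y$. Declare $u<v$ if $\bar\pi(u)=\bar\pi(v)$ and $\hgt(u)<\hgt(v)$. This order is well founded and compatible with contexts. Letters of $Y$ have height one and elements of $W'$ have height at least two, so we obtain a rewriting system.

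\emph{Step 1: if $a\in L'$ is new, then $\varepsilon(Da)=0$.} For $a=\kappa[e_m]$ with $m\in W^+$, we have $Da=\kappa[m-\varepsilon m]$, and (a) applies. Otherwise, we may take $a=\kappa[e_w]$, where $w\in W$ and $\kappa$ contains a letter of $Y$. If the grade of $w$ lies in $U$, then $\pi(w-f(w))=0$, and (b) applies. If it does not, then $\bar\pi$ sends the grades of $Da$ outside $U$, and $\varepsilon$ vanishes on such grades.

\emph{Step 2: if $\Lambda\subset M'$ is a lower set and $g\in J_\Lambda$, then $g-\varepsilon g\in D(L'_\Lambda)$.} This is clear for $g\in\kk Y$. An element $g\in J^+_u$ equals $da$, where $a\in L'_u$ is a combination of elements $\kappa[e_m]$ with $m\in W^+$. Then $g=Da+\delta a$, where $\delta a\in J_{<u}$, and $\varepsilon(\delta a)=\varepsilon g$ by Step~1. We conclude by induction on the grade.

\emph{Step 3.} Let $c\in Z'_u$. All values of $f$ lie in $J$, so $S_c\in J_{<u}$. By Step 2, $c$ is resolvable whenever $\varepsilon(S_c)=0$. By Step 1, this is the case if $u$ is new. If $u$ is old, then (a) gives $\varepsilon(S_c)=\pr(c)$, which vanishes exactly when $c\in K$, by the choice of $U$. Moreover, every monomial below an old one is new. Hence, by Step 1, an old resolvable syzygy must satisfy $\varepsilon(S_c)=0$. This proves the first assertion.

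In the monomial case, take $W^+$ to consist of monomials. Applying the new rules to an element $g\in J$ does not change $\varepsilon g$ and leads to an element of $\kk Y$, so it reduces $g$ to $\varepsilon g$.
\end{proof}

For associative or commutative algebras, one can take for $W^+$ the new monomials with two letters, and for operads, the new tree monomials with two vertices. In these cases, the enlargement is finite if $X$, $W$ and $U$ are. For associative algebras, the rules are also compatible with the total order that compares words by height and then lexicographically.

For example, let $W=\{x^3\}$, let $K$ be the sum of all $Z_u$ with $u\ne x^4$, and let $U$ consist of the divisors of $x^4$. We obtain the rules
\[
x^3\mapsto y,\qquad xy\mapsto y',\qquad yx\mapsto y'',
\]
with all other new words of length two sent to zero. The overlap $x^4$ leaves the remainder $y'-y''$, and every other ambiguity is resolvable.

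\subsection{The classification of criteria}

\begin{theorem}\label{th:main}
For a set $C$ of homogeneous syzygies of $W$, the following are equivalent:
\begin{enumerate}
\item $C$ is a criterion;
\item $C$ comes from a model;
\item $C_u$ spans $\Ess_u$ for every monomial $u$.
\end{enumerate}
In the monomial case, $\Ess_u\cong\widetilde H_0(\Gamma_u;\kk)$. In that case, the theorem also holds if, in the definition of a criterion, one allows only monomial enlargements, or asks that obstructions reduce to zero, or both.
\end{theorem}

\begin{proof}
Conditions (2) and (3) are equivalent by Proposition \ref{prop:gen}. Assume that they hold, and consider a system on an enlargement for which $C$ and the new syzygies are resolvable. Since $C$ generates $Z/B$, Lemma \ref{lem:basic}(1) shows that all old syzygies are resolvable. So the system is convergent by Theorem \ref{th:direct}.

Suppose now that (3) fails at $u$. Put
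\[
K_u=B_u+Z_u^++\kk C_u,\qquad K_v=Z_v\quad(v\ne u).
\]
Since $K$ contains $Z^+$, it is a submodule. It contains $B$ and $C$, and differs from $Z$. Apply Theorem \ref{th:real}, taking for $U$ the set of divisors of $u$. In the resulting system, $C$ and all new syzygies are resolvable, but some syzygy of grade $u$ is not. By Theorem \ref{th:direct}, that system is not convergent. The assertions about the monomial case follow from Proposition \ref{prop:graph} and the last sentences of Theorems \ref{th:direct} and \ref{th:real}.
\end{proof}

We record two forms of the converse in which one only considers systems on the given pair $(X,W)$. A \emph{local test} assigns to each pair $(X,W)$, or to each monomial pair, a set $C(X,W)$ of homogeneous syzygies, in such a way that the old members of $C(X',W')$ form $C(X,W)$ for every enlargement. It is \emph{correct} if resolvability of $C(X,W)$ implies convergence for every system on every pair.

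\begin{corollary}\label{cor:local}
A local test is correct if and only if each $C(X,W)$ comes from a model. In particular, a correct local test has at least $\dim\Ess_u$ members of each grade $u$.
\end{corollary}

\begin{proof}
If the test is correct, each $C(X,W)$ is a criterion, since $C(X',W')$ consists of $C(X,W)$ and some new syzygies. The other implication is Theorem \ref{th:direct}.
\end{proof}

For a set of words $W$, call a letter $y\notin W$ \emph{null} if $xy,yx\in W$ for all $x\in X$. Any pair $(X,W)$ has an enlargement with infinitely many null letters.

\begin{corollary}\label{cor:null}
Let $W$ be a set of non-empty words with infinitely many null letters. Resolvability of $C$ implies convergence for all systems on $(X,W)$ if and only if $C$ comes from a model.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{th:direct}. Suppose that $C_u$ does not span $\Ess_u$, and define $K$ and $U$ as in the proof of Theorem \ref{th:main}. The space $E_U$ is finite-dimensional, and does not change when letters absent from $u$ are discarded. Let $Y$ be a set of $\dim E_U$ null letters absent from $u$. Apply the construction of Theorem \ref{th:real} to the alphabet $X\setminus Y$ and the words of $W$ in that alphabet. The remaining words of $W$ generate $J^+$, so they can serve as $W^+$. The result is a non-convergent system on $(X,W)$ for which $C$ is resolvable.
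\end{proof}

\section{Examples: optimal Triangle Lemmas and monomial operads}\label{sec:examples}

In this section we are in the monomial case. The \emph{S-polynomial} of two occurrences $(\kappa,w)$ and $(\kappa',w')$ in the same monomial is $\kappa[f(w)]-\kappa'[f(w')]$, the obstruction of their difference.

\subsection{Associative and commutative algebras}
Let $W$ be a set of words, none of which divides another. Two occurrences in $u$ fail to be adjacent only if they overlap and together cover $u$, in which case they are the first and the last one. So $\Gamma_u$ is disconnected exactly when there are just two occurrences, and they overlap and cover $u$. Thus the Triangle Lemma is an optimal local test.

For commutative algebras, the vertices of $\Gamma_u$ are the elements of $W$ that divide $u$. Two of them are adjacent unless they share a variable and have least common multiple $u$. So nothing local can be added to Buchberger's two criteria, once these are used to join the components of each $\Gamma_u$ by a tree.

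\subsection{The Triangle Lemma for operads}
Consider non-symmetric or shuffle operads; see \cite{BD} for tree monomials and their divisors. An occurrence in a tree monomial $T$ is a subtree that is a copy of an element of $W$. Two occurrences are adjacent in $\Gamma_T$ unless they share a vertex and together contain all vertices of $T$. Call a vertex of $T$ an \emph{end} if it is joined to at most one other vertex.

\begin{theorem}\label{th:triangle}
For each reducible tree monomial $T$, choose occurrences $o_0,\ldots,o_{r(T)}$, one in each connected component of $\Gamma_T$. A rewriting system with left-hand sides $W$ is convergent if and only if, for all $T$ and all $1\le i\le r(T)$, the S-polynomial of $o_0$ and $o_i$ reduces to zero. Every criterion has at least $r(T)$ members of grade $T$. If $T\notin W$, then $r(T)$ is smaller than the number of ends of $T$.
\end{theorem}

\begin{proof}
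The differences $o_i-o_0$ form a basis of $\widetilde H_0(\Gamma_T)$, so the first two assertions follow from Theorems \ref{th:direct} and \ref{th:main}. If $T\notin W$, each occurrence misses an end of $T$, and two occurrences that miss the same end are adjacent.
\end{proof}

By Theorem \ref{th:univ} below, $\Gamma_T$ can be any finite graph with at least two vertices. If it is a path with four vertices, no check is needed at $T$, although no third occurrence is adjacent to both extreme ones. So triangles alone do not detect all redundant S-polynomials for operads.

\subsection{The minimal model of a monomial operad}
Suppose that each element of $W$ has at least two vertices, and that none divides another. Let $\mathcal F(X)$ be the free operad, and put $\mathcal O=\mathcal F(X)/(W)$. A model is \emph{minimal} if its differential is decomposable.

Write $O_T$ for the set of occurrences in $T$, and $\Ed(T)$ for the set of internal edges of $T$. A subset $\sigma\subset O_T$ \emph{covers} $T$ if $\bigcup_{o\in\sigma}\Ed(o)=\Ed(T)$. For a reducible $T$, the subsets that do not cover $T$ form a simplicial complex $\Delta_T$. If $T\in W$, then $\Delta_T=\{\varnothing\}$. Otherwise, the $1$-skeleton of $\Delta_T$ is $\Gamma_T$.

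We start from the inclusion--exclusion model $\mathcal A$ of \cite[Th.~2.2]{DK}. Its component of grade $T$ is the exterior algebra on $O_T$, with each occurrence in degree one. Compositions are given by exterior products, and $d$ sends each occurrence to $1$. This component is acyclic unless $O_T$ is empty, so $\mathcal A$ resolves $\mathcal O$. Cutting $T$ along the edges that a subset leaves uncovered shows that $\mathcal A$ is freely generated by the spaces $\mathcal G_T$ spanned by the covering subsets. On generators, write $d=d_0+d_1$, where $d_0\sigma$ collects the terms $\pm(\sigma\setminus\{o\})$ that still cover $T$, and $d_1\sigma$ collects the others, which are decomposable.

Choose graded decompositions
\[
\mathcal G_T=V_T\oplus A_T\oplus d_0A_T,\qquad \ker d_0=V_T\oplus d_0A_T .
\]
Let $p$ be the projection onto $V_T$. Let $h$ be the map that inverts $d_0\colon A_T\to d_0A_T$ and vanishes on $V_T\oplus A_T$. In characteristic zero there is a canonical choice: work over $\mathbb Q$, declare the covering subsets orthonormal, and take orthogonal complements. Then $V_T$ is the space of harmonic chains, and $h$ is the Moore--Penrose inverse of $d_0$.

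Put $V=\bigoplus_TV_T$. By induction on the number of vertices, define a morphism of graded operads $\rho\colon\mathcal A\to\mathcal F(V)$, and then a derivation $\partial$ of $\mathcal F(V)$, by
\begin{equation}\label{eq:rec}
\rho(g)=p(g)-\rho(d_1hg)\quad(g\in\mathcal G_T),\qquad \partial v=\rho(d_1v)\quad(v\in V_T).
\end{equation}
Unwinding the recursion writes $\partial v$ as a finite sum over all ways to cut $T$ into subtrees, cut some of the pieces again, and so on. Each cut contributes the corresponding component of $d_1$, preceded by $-h$ except for the first cut, and each uncut piece contributes $p$.

\begin{theorem}\label{th:minimal}
The operad $(\mathcal F(V),\partial)$ is a minimal model of $\mathcal O$. Its generators are the elements of $X$ in degree zero and, for each reducible tree monomial $T$, the spaces
\[
(V_T)_n\cong\widetilde H_{n-2}(\Delta_T;\kk),\qquad n\ge1 .
\]
In particular, $\dim(V_T)_2=r(T)$.
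\end{theorem}

\begin{proof}
If $T$ is irreducible, then $\mathcal G_T$ is $\kk$ for a corolla and zero otherwise. If $T$ is reducible, then $(\mathcal G_T,d_0)$ is the chain complex of the full simplex on $O_T$ relative to $\Delta_T$, shifted up by one. The long exact sequence of this pair gives the description of $V_T$.

Put $A=\bigoplus_TA_T$. For $a\in A$, the element $da$ differs from $d_0a$ by composites of generators with fewer vertices. Hence $\mathcal A$ is also freely generated by $V\oplus A\oplus dA$. By \eqref{eq:rec}, $\rho$ is the identity on $V$, vanishes on $A$, and satisfies
\[
\rho(da)=\rho(d_0a)+\rho(d_1a)=-\rho(d_1a)+\rho(d_1a)=0 .
\]
So $\rho$ is the quotient map by the differential ideal generated by $A\oplus dA$. The induced differential is $\partial$, and it is decomposable.

Filter both operads by the number of generators in a composite; this filtration is finite in each grade. In grade $T$, the associated graded complex of $\mathcal A$ is the direct sum, over all ways to cut $T$ into subtrees $T'$, of the tensor products of the complexes $V_{T'}\oplus(A_{T'}\to dA_{T'})$. The map induced by $\rho$ projects each factor onto $V_{T'}$. By the K\"unneth formula, $\rho$ is a quasi-isomorphism. Finally, $A$ lies in positive degrees, so the map $\mathcal A\to\mathcal O$ factors through $\rho$.
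\end{proof}

One might hope to remove the linear algebra from \eqref{eq:rec}, as is possible for associative algebras \cite{Tamaroff}. We now show what that would entail. For a tree monomial $T$, let $S_T=\kk[t_e\colon e\in\Ed(T)]$, and write $t^H=\prod_{e\in H}t_e$ for $H\subset\Ed(T)$. Let $I_T\subset S_T$ be the ideal generated by the monomials $t^{\Ed(o)}$, $o\in O_T$.

Let $\mathcal M$ be any minimal model of $\mathcal O$ graded by tree monomials. Then
\[
\mathcal M_T=\bigoplus_{H\subset\Ed(T)}\mathcal M_{T,H},
\]
where $\mathcal M_{T,H}$ is the tensor product of the spaces of generators attached to the subtrees obtained by cutting all edges outside $H$. By minimality, the differential has components $\mathcal M_{T,H}\to\mathcal M_{T,H'}$ only for $H'\subsetneq H$. Multiplying each such component by $t^{H\setminus H'}$ makes $S_T\otimes\mathcal M_T$ a multigraded complex, with $\mathcal M_{T,H}$ in the multidegree of $t^H$.

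\begin{theorem}\label{th:univ}
\leavevmode
\begin{enumerate}
\item The complex $S_T\otimes\mathcal M_T$ is the minimal free resolution of $S_T/I_T$.
\item Let $I\subset\kk[t_1,\ldots,t_n]$, $n\ge2$, be a proper squarefree monomial ideal. There are a finite set $W$ and a tree monomial $T$, in the free operad on one binary operation, such that $I_T=s\cdot IS_T$, where $s$ is a product of other variables.
\item Every finite simplicial complex with at least two vertices equals $\Delta_T$ for some such $W$ and $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a multidegree with support $H$, the complex is $\bigoplus_{H'\subset H}\mathcal M_{T,H'}$. This is the tensor product of the complexes $\mathcal M_{T'}$ over the subtrees $T'$ obtained by cutting the edges outside $H$. Its homology is $\kk$ in degree zero if all $T'$ are irreducible, that is, if $t^H\notin I_T$, and is zero otherwise. The term of degree zero is $S_T$, so we have a resolution of $S_T/I_T$. It is minimal because $H'\ne H$ in each component of the differential.

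(2) Consider the left comb with $n$ vertices. For $\tau\subset\{1,\ldots,n\}$, let $T_\tau$ be obtained from it by grafting one more vertex on the right input of the $j$-th vertex for each $j\in\tau$. In the shuffle case, label the leaves from left to right. The only chain of $n$ vertices of $T_{\tau'}$ joined through left inputs is the comb itself. Hence $T_\tau$ occurs in $T_{\tau'}$ exactly once if $\tau\subset\tau'$, and does not occur otherwise. Let $W$ consist of the $T_\tau$ for which $\prod_{j\in\tau}t_j$ is a minimal generator of $I$, and let $T=T_{\{1,\ldots,n\}}$. Assign the variable $t_j$ to the $j$-th grafted edge. Then $I_T=s\cdot IS_T$, where $s$ is the product of the variables of the edges of the comb.

(3) Let $\Phi_1,\ldots,\Phi_n$ be all the non-empty faces of the complex. For each vertex $i$, put $\tau_i=\{j\colon i\notin\Phi_j\}$. These sets are pairwise incomparable, since singletons are among the faces. Take $W=\{T_{\tau_i}\}$ and $T$ as in (2). A non-empty set of occurrences fails to cover $T$ exactly when some $j$ lies in none of the corresponding sets $\tau_i$, that is, when the corresponding vertices lie in some $\Phi_j$.
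\end{proof}

Thus, any formula for minimal models of monomial operads yields one for minimal free resolutions of all squarefree monomial ideals. Taking a triangulation of the real projective plane in (3), we get a tree monomial that carries a generator of degree three if and only if $\kk$ has characteristic two. So degree two is the last one in which the generators can always be indexed independently of the field.

\section{Limits of the converse}

\subsection{Fixed left-hand sides}
It is natural to ask whether Corollary \ref{cor:null} holds without null letters. For a fixed alphabet it fails trivially, since every system on $(\{x\},\{x^2\})$ is convergent. The following result, a non-commutative relative of \cite{Perry}, shows that for Gr\"obner bases new letters do not help unless new rules are allowed as well.

Let $X$ be any alphabet that contains distinct letters $a,b,x,y,z$. Put $P_i=a^ib^i$ and $Q_j=y^jz^j$, and let
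\[
W=\{P_ix\colon 1\le i\le m\}\cup\{xQ_j\colon 1\le j\le n\}.
\]
The only overlaps are the $mn$ words $u_{ij}=P_ixQ_j$. Each $\Ess_{u_{ij}}$ is one-dimensional, spanned by $c_{ij}=e_{P_ix}Q_j-P_ie_{xQ_j}$.

\begin{proposition}\label{prop:fixed}
Suppose that the order of a rewriting system on $(X,W)$ is total. If the $m+n-1$ syzygies $c_{ij}$ with $i=1$ or $j=1$ are resolvable, then the system is convergent.
\end{proposition}

\begin{proof}
Suppose not, and let $u$ be the least word that carries a syzygy which is not resolvable. For a total order, proper subwords are smaller. So Lemma \ref{lem:basic}(1) shows that $u=u_{ij}$ with $i,j>1$, and that $c_{ij}$ is not resolvable. Write $I_v=D(L_{<v})$. By Lemma \ref{lem:basic}(3), every non-zero element of $I_u$ has a reducible leading word.

For $k\in\{1,i\}$ and $l\in\{1,j\}$, consider congruences
\[
De_{P_kx}\equiv\alpha_k\xi-\varphi_k \pmod{I_{P_kx}},\qquad
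De_{xQ_l}\equiv\xi\beta_l-\psi_l \pmod{I_{xQ_l}},
\]
where $\alpha_k,\xi,\beta_l$ have leading terms $P_k,x,Q_l$, and $\varphi_k\in F_{<P_kx}$, $\psi_l\in F_{<xQ_l}$. The rules themselves provide such congruences. Choose them so that the quadruple of leading words of $\varphi_1,\varphi_i,\psi_1,\psi_j$ is minimal componentwise, the zero polynomial counting as smallest.

If $\varphi_k\ne0$, its leading word is irreducible, for otherwise we could reduce it. Nor does it end in $x$: a leading term $gx$ has $g<P_k$, and could be removed by replacing $\alpha_k$ with $\alpha_k-g$. Likewise, the leading word of a non-zero $\psi_l$ is irreducible and does not begin with $x$. An occurrence of $W$ that starts inside a prefix $P_k$ must be $P_kx$, and one that ends inside a suffix $Q_l$ must be $xQ_l$. Hence $\alpha_k\psi_l$ and $\varphi_k\beta_l$ are zero or have irreducible leading words. On the other hand,
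\[
Dc_{kl}\equiv(De_{P_kx})\beta_l-\alpha_k(De_{xQ_l})\equiv\alpha_k\psi_l-\varphi_k\beta_l\pmod{I_{u_{kl}}}.
\]
For $(k,l)=(1,1),(1,j),(i,1)$, the syzygy $c_{kl}$ is resolvable and $u_{kl}<u$, so the right-hand side lies in $I_u$. For these three pairs, the leading terms therefore satisfy
\[
P_k\lt(\psi_l)=\lt(\varphi_k)Q_l,
\]
with the convention $\lt(0)=0$.

If one of the four polynomials $\varphi_k,\psi_l$ vanishes, then they all do, and $c_{ij}$ is resolvable, a contradiction. Otherwise, since $P_k$ and $Q_l$ share no letters, there is a single term $g$ with $\lt(\varphi_k)=P_kg$ and $\lt(\psi_l)=gQ_l$ for all $k,l$, and $g<x$. Replacing $\xi,\varphi_k,\psi_l$ by $\xi-g$, $\varphi_k-\alpha_kg$, $\psi_l-g\beta_l$ lowers all four leading words, which contradicts minimality.
\end{proof}

For $m,n\ge2$, this is a Diamond Lemma for Gr\"obner bases that comes from no model. We do not classify the tests that are valid for one fixed pair $(X,W)$ without null letters.

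\subsection{Other gradings}
The arguments of Sections \ref{sec:models}--\ref{sec:converse} concerning general graded structures are unchanged if each letter of $X$ stands for a vector space of generators. With a single letter, the grading is by total degree and convergence is the Poincar\'e--Birkhoff--Witt property of a filtered deformation, so Theorem \ref{th:main} classifies the criteria for that property too. By contrast, the filtration of a free Lie algebra by leading Lyndon--Shirshov words does not come from a graded structure in our sense, and we make no claim about optimality of the Composition Lemma that it gives.

\end{document}
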